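\documentclass[11pt]{article}
\usepackage[textwidth=150mm,textheight=220mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}

\begin{document}
\title{Failure of Endpoint Estimates for Smooth Multilinear Radon-Like Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}.\,
We study multilinear Radon-like transforms along smooth curves. Tao and Wright, and Stovall, determined their Lebesgue exponents up to the boundary of a Newton polytope. We show that the endpoint version of Stovall's theorem is false. In every dimension $n\ge3$ and for any number $k\ge3$ of functions, the restricted weak type estimate can fail on a whole face of codimension two. In $\bbR^4$ this happens for maps with the same Taylor series as polynomial maps that satisfy every strong type endpoint estimate. For our examples in $\bbR^3$, we find exactly which endpoints fail, together with the optimal logarithmic loss.

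\textbf{Keywords}.\,
Radon-like transforms; endpoint estimates; Newton polytope; Besicovitch sets; mixed norms.

\section{Introduction and The Main Results}

Let $n,k\ge2$ and let $\pi_1,\ldots,\pi_k:\bbR^n\to\bbR^{n-1}$ be smooth submersions. On a neighborhood $U$ of the origin, they define the multilinear Radon-like transform
\[
 \Lambda_U(f_1,\ldots,f_k)=\int_U\prod_{j=1}^k f_j(\pi_j(x))\,dx .
\]
For $k=2$, this is the bilinear form of an average over curves. For $k=n$ and coordinate projections, it is the form in the Loomis--Whitney inequality.

Choose nowhere vanishing smooth vector fields $X_j$ tangent to the fibers of $\pi_j$. For a word $w=(j_1,\ldots,j_l)$ in the letters $1,\ldots,k$, put $X_w=[X_{j_1},[X_{j_2},\ldots,X_{j_l}]\cdots]$, and let $\deg w\in\bbZ^k$ count the occurrences of each letter. The \emph{Newton polytope} $\cP$ is the closed convex hull of all the sets
\[
 \deg w_1+\ldots+\deg w_n+[0,\infty)^k
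\]
for which $X_{w_1}(0),\ldots,X_{w_n}(0)$ are linearly independent. H\"ormander's condition means that $\cP$ is not empty.

For $b\in[0,\infty)^k$ with $|b|:=b_1+\ldots+b_k>1$, define exponents by
\begin{equation}\label{eq:p}
 \frac1{p_j}=\frac{b_j}{|b|-1},\qquad 1\le j\le k .
\end{equation}
We only consider points $b$ with all $p_j\ge1$, which include the points of $\cP$. We say that $\Lambda$ is of \emph{strong type} $b$ if for some $U$,
\[
 \Lambda_U(f_1,\ldots,f_k)\lesssim\prod_{j=1}^k\|f_j\|_{p_j},\qquad f_j\ge0 .
\]
It is of \emph{restricted weak type} $b$ if for some $U$,
\begin{equation}\label{eq:rwt}
 |\Omega|\lesssim\prod_{j=1}^k|\pi_j(\Omega)|^{1/p_j}\qquad\mbox{for all compact }\Omega\subset U .
\end{equation}
The first property implies the second. The basic result of the subject is due to Tao and Wright \cite{TW} for $k=2$ and to Stovall \cite{Stovall2011} for general $k$.

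\begin{Proposition}\label{prop:TWS}
Assume H\"ormander's condition. Then $\Lambda$ is of strong type $b$ if $b$ is an interior point of $\cP$, and it is not of strong type $b$ if $b\notin\cP$.
\end{Proposition}

Our subject is the boundary of $\cP$, which this result leaves open.

In 2003, Tao and Wright conjectured that for $k=2$ the estimates extend to the boundary \cite[Conjecture 1.9]{TW}.

In 2005, Bennett, Carbery and Wright \cite{BCW} proved the endpoint estimate when $k=n$ and $X_1(0),\ldots,X_n(0)$ are linearly independent.

In 2009, Gressman \cite{Gressman} proved the restricted weak type estimates on the boundary for $k=2$ in the polynomial-like case, where the vector fields generate a nilpotent Lie algebra. Stovall \cite{Stovall2014} pointed out that the corresponding multilinear estimates follow by combining his method with \cite{Stovall2011}.

In 2020, Christ, Dendrinos, Stovall and Street \cite{CDSS} obtained weighted strong type endpoint estimates in the polynomial-like case with $k=2$ and $n\ge3$. They also gave examples in which their inequality fails for more than two functions. A recent result of Rose \cite{Rose} on a related class of multilinear transforms likewise reaches the endpoint for algebraic data, but not for smooth data.

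The endpoint question for smooth maps is therefore the following: does the restricted weak type estimate hold at every boundary point of $\cP$? We show that the answer is negative whenever $n\ge3$ and $k\ge3$. Our examples need three functions, and we do not settle the case $k=2$ conjectured in \cite{TW}.

We first describe the maps. A real function $\phi\in C^\infty(\bbR)$ is called \emph{flat} if it vanishes at $0$ together with all its derivatives. Write points of $\bbR^n$ as $x=(t,r,z,y)$, where $y=(y_1,\ldots,y_{n-3})$ is absent if $n=3$. For a flat $\phi$, set
\begin{equation}\label{eq:maps}
\begin{aligned}
 \pi_1(x)&=(r,\ z+tr+\phi(t),\ y),\\
 \pi_2(x)&=(t,\ z,\ y_1+rz,\ y_2+r^2z,\ \ldots,\ y_{n-3}+r^{n-3}z),\\
 \pi_j(x)&=(r,\ z,\ y),\qquad 3\le j\le k .
\end{aligned}
\end{equation}
Let $Q=(n^2-3n+4)/2$. Proposition~\ref{prop:polytope} below shows that for every flat $\phi$,
\begin{equation}\label{eq:P}
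 \cP=\{b\in[0,\infty)^k:\ b_1\ge n-2,\ \ b_2\ge Q,\ \ b_1+b_3+\ldots+b_k\ge n-1\}.
\end{equation}
This polytope has the face of codimension two
\[
 \cF=\{b\in\cP:\ b_1=n-2,\ b_2=Q\}.
\]

\begin{Theorem}\label{thm:main}
There is a flat function $\phi$ such that, for all $n\ge3$ and $k\ge3$, the transform defined by \eqref{eq:maps} is not of restricted weak type $b$ for any $b\in\cF$.
\end{Theorem}

For $k=3$, the face $\cF$ contains the vertex $(n-2,Q,1)$, whose exponents are
\[
 (p_1,p_2,p_3)=\Big(\frac{n(n-1)}{2n-4},\ \frac{n(n-1)}{n^2-3n+4},\ \frac{n(n-1)}2\Big).
\]
The failure also occurs for vector fields that are linearly independent at the origin; see Example~\ref{ex:indep}. Without the flat term, the situation is very different.

\begin{Theorem}\label{thm:poly}
Let $n=4$, $k=3$ and $\phi=0$. Then $\Lambda$ is of strong type $b$ for every $b\in\cP$.
\end{Theorem}

The two theorems together show that no criterion in terms of Taylor coefficients can decide the endpoint estimates.

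\begin{Corollary}
There are two triples of smooth submersions $\bbR^4\to\bbR^3$ with the same Taylor series at the origin, such that the first is of strong type on the whole closed Newton polytope, while the second is not of restricted weak type at one of its vertices.
\end{Corollary}

In dimension three we determine where the estimates fail and by how much. Here $\cF=\{(1,2,b_3):b_3\ge1\}$.

\begin{Theorem}\label{thm:three}
Let $n=k=3$.
\begin{enumerate}
\item[(i)] For every flat $\phi$, $\Lambda$ is of strong type $b$ for all $b\in\cP\setminus\cF$.
\item[(ii)] There is an absolute constant $C$ such that for every flat $\phi$ and every compact set $\Omega\subset[-1,1]^3$ of positive measure,
\begin{equation}\label{eq:log}
 |\Omega|\le C\Big(\log\frac{100}{|\pi_2(\Omega)|}\Big)^{1/3}
 |\pi_1(\Omega)|^{1/3}|\pi_2(\Omega)|^{2/3}|\pi_3(\Omega)|^{1/3}.
\end{equation}
\item[(iii)] Let $\omega$ be a positive function with $\omega(s)=o\big((\log 1/s)^{1/3}\big)$ as $s\to0$. Then $\phi$ in Theorem~\ref{thm:main} can be chosen so that \eqref{eq:log}, with $\omega(|\pi_2(\Omega)|)$ in place of the logarithmic factor, fails in every neighborhood of the origin and for every constant $C$.
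\end{enumerate}
\end{Theorem}

The counterexample rests on a scaling observation. After a dilation in $r$ and $z$, an arbitrary function of $t$ becomes as small as we like, while the term $tr$ is unchanged. A single flat function can therefore encode a sequence of better and better Besicovitch sets. The positive results come from mixed-norm estimates for the planar Radon transform and from real interpolation.

Besicovitch sets were used by Beckner, Carbery, Semmes and Soria \cite{BCSS} to disprove the restricted weak type endpoint of the Fourier restriction conjecture; see \cite{Acharyya} for a recent quantitative version. Flat oscillating curves appear in Sj\"olin's counterexample for affine arclength \cite{Sjolin}.

Section 2 computes the Newton polytope, and Section 3 constructs the flat function and the test sets. Section 4 contains the estimates for the Radon transform. The three theorems are proved in Section 5.

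\textbf{Notations}.
The relation $A\lesssim B$ means $A\le CB$ with $C$ independent of the functions and sets involved, and $A\approx B$ means $A\lesssim B\lesssim A$. The space $L^a(L^p)$ on $\bbR^2$ has the norm $\big\|\,\|G(z,u)\|_{L^p_u}\big\|_{L^a_z}$. The Fourier transform has kernel $e^{-2\pi i x\cdot\xi}$. For a compact set $\Omega$ of positive measure, put $\alpha_j(\Omega)=|\Omega|/|\pi_j(\Omega)|$. Raising \eqref{eq:rwt} to the power $|b|-1$ shows that it is equivalent to
\begin{equation}\label{eq:alpha}
 \prod_{j=1}^k\alpha_j(\Omega)^{b_j}\lesssim|\Omega| .
\end{equation}

\section{The Newton Polytope}

For $i\ge1$, let $V_i=\sum_{l=1}^{n-3}\partial_r^i(r^l)\,\partial_{y_l}$. The fibers of the maps \eqref{eq:maps} are the integral curves of
\[
 X_1=\partial_t-(r+\phi'(t))\partial_z,\qquad X_2=\partial_r-zV_1,\qquad X_3=\ldots=X_k=\partial_t .
\]

\begin{Proposition}\label{prop:polytope}
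For every flat $\phi$, the Newton polytope of the maps \eqref{eq:maps} is given by \eqref{eq:P}.
\end{Proposition}

\begin{proof}
The vectors $X_w(0)$ depend only on the Taylor series of the $X_j$ at the origin, so we may take $\phi=0$. A direct computation and induction give
\[
 [X_2,X_1]=-\partial_z-rV_1,\qquad
 (\operatorname{ad}X_2)^{i+1}X_1=-(i+1)V_i-rV_{i+1},\quad i\ge1 .
\]
At the origin these fields equal $-\partial_z$ and $-(i+1)!\,\partial_{y_i}$, $1\le i\le n-3$. Together with $X_2$ and any one $X_j$ with $j\ne2$, they form a basis. Since $1+\sum_{i=1}^{n-2}i=Q$, this basis has degree
\begin{equation}\label{eq:vertices}
 (n-2,Q,0,\ldots,0)+e_j,\qquad j\ne2,
\end{equation}
where $e_j$ is the $j$-th unit vector of $\bbR^k$.

It remains to show that no other degrees occur. Give $t,r,z,y_i$ the weights $(1,0)$, $(0,1)$, $(1,1)$, $(1,i+1)$. Then $X_2$ lowers the weight of a monomial by $(0,1)$, and each other $X_j$ lowers it by $(1,0)$. If $X_w$ lowers weights by $d$, then $X_w(0)$ is either zero or a multiple of the coordinate vector of weight $d$.

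The $n$ coordinates have different weights, so a basis contains exactly one word for each of them. The word for $(1,0)$ is a single letter $j\ne2$, and the word for $(0,1)$ is the letter $2$. The word for $(1,i)$, $1\le i\le n-2$, consists of $i$ letters $2$ and one other letter. That letter must be $1$, because $[X_2,X_j]=0$ for $j\ge3$. Hence \eqref{eq:vertices} lists all the degrees, and \eqref{eq:P} follows.
\end{proof}

The next lemma reduces strong type estimates to a few points of $\cP$.

\begin{Lemma}\label{lem:convex}
For the maps \eqref{eq:maps}, the set of $b\in\cP$ such that $\Lambda$ is of strong type $b$ is convex, and it is closed under adding vectors of $[0,\infty)^k$.
\end{Lemma}

\begin{proof}
The maps $(t,\pi_1)$, $(r,\pi_2)$ and $(t,\pi_j)$, $j\ge3$, are measure preserving bijections of $\bbR^n$. For bounded $U$, the form $\Lambda_U$ is therefore bounded when $(1/p_1,\ldots,1/p_k)=e_j$.

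Let $b=(1-\theta)b^0+\theta b^1+c$, where $0\le\theta\le1$ and $c\in[0,\infty)^k$. Then $b/(|b|-1)$ is a convex combination of $b^0/(|b^0|-1)$, $b^1/(|b^1|-1)$ and $e_1,\ldots,e_k$. The multilinear Riesz--Thorin theorem \cite[Section 4.4]{BL} gives the conclusion.
\end{proof}

\section{Besicovitch Sets and Flat Functions}

We start from a standard compression of line segments, which goes back to Schoenberg; see Keich \cite{Keich}. We need a version in which the intercepts are given by a smooth function.

\begin{Lemma}\label{lem:kakeya}
Let $N\ge1$ be an integer and $\varepsilon=2^{-N}$. There are a compact set $T_N\subset(0,1)$ with $|T_N|=1/2$ and a real function $\psi_N\in C_c^\infty((0,1))$ such that
\[
 \|\psi_N^{(i)}\|_\infty\le C_i\varepsilon^{-i},\qquad i\ge0,
\]
with $C_i$ independent of $N$, and the set
\[
 K_N=\{(\rho,\ \zeta+\tau\rho+\psi_N(\tau)):\ \tau\in T_N,\ 0\le\rho\le1,\ 0\le\zeta\le\varepsilon\}
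\]
has area at most $6/N$.
\end{Lemma}

\begin{proof}
For $\theta=\sum_{j=1}^Nd_j2^{-j}$ with $d_j\in\{0,1\}$, put
\[
 c(\theta)=-\sum_{j=1}^Nd_j2^{-j}\,\frac{j-1}N,\qquad
 J_\theta=\Big[\theta+\frac\varepsilon4,\ \theta+\frac{3\varepsilon}4\Big].
\]
Fix a real $\chi\in C_c^\infty((0,1))$ equal to $1$ on $[1/4,3/4]$, and define
\[
 T_N=\bigcup_\theta J_\theta,\qquad
 \psi_N(\tau)=\sum_\theta c(\theta)\,\chi\Big(\frac{\tau-\theta}\varepsilon\Big).
\]
The summands have disjoint supports and $|c(\theta)|\le1$, which gives the bounds for the derivatives.

If $\tau\in J_\theta$, $0\le\rho\le1$ and $0\le\zeta\le\varepsilon$, then
\[
 \zeta+\tau\rho+\psi_N(\tau)\in\sum_{j=1}^Nd_j2^{-j}\Big(\rho-\frac{j-1}N\Big)+[0,2\varepsilon].
\]
Fix $\rho\in[(l-1)/N,l/N]$, where $1\le l\le N$. As $\theta$ varies, the sum of the terms with $j<l$ takes at most $2^{l-1}$ values. The sum of the remaining terms has absolute value at most
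\[
 \frac1N\sum_{j\ge l}(j-l+1)2^{-j}=\frac{4\cdot2^{-l}}N .
\]
So the section of $K_N$ over $\rho$ has length at most
\[
 2^{l-1}\Big(\frac{8\cdot2^{-l}}N+2\varepsilon\Big)=\frac4N+2^{l-N}.
\]
Integrating in $\rho$ gives $|K_N|\le 4/N+N^{-1}\sum_{l=1}^N2^{l-N}\le6/N$.
\end{proof}

We now place rescaled copies of these functions on dyadic intervals. Fix any sequence of integers $N_\nu\ge2^{\nu^2}$, $\nu\ge1$, and set
\[
 \ell_\nu=2^{-\nu},\qquad \varepsilon_\nu=2^{-N_\nu},\qquad
 \delta_\nu=\varepsilon_\nu^{\,\nu},\qquad h_\nu=\ell_\nu\delta_\nu\varepsilon_\nu .
\]
Define
\begin{equation}\label{eq:phi}
 \phi=\sum_{\nu\ge1}\phi_\nu,\qquad
 \phi_\nu(t)=\ell_\nu\delta_\nu\,\psi_{N_\nu}\Big(\frac t{\ell_\nu}-1\Big).
\end{equation}
The test set $\Omega_\nu\subset[0,2^{1-\nu}]^n$ is given by
\[
 t\in\ell_\nu(1+T_{N_\nu}),\qquad 0\le r\le\delta_\nu,\qquad 0\le z\le h_\nu,\qquad
 0\le y_i\le h_\nu\delta_\nu^{\,i}\quad(1\le i\le n-3).
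\]

\begin{Lemma}\label{lem:test}
The function \eqref{eq:phi} is flat. For the corresponding maps \eqref{eq:maps},
\[
 |\Omega_\nu|=\frac{\ell_\nu}2\,h_\nu^{\,n-2}\delta_\nu^{\,Q-n+2}
\]
and
\[
 \alpha_1(\Omega_\nu)\ge\frac{N_\nu h_\nu}{12\,\delta_\nu},\qquad
 \alpha_2(\Omega_\nu)\ge2^{3-n}\delta_\nu,\qquad
 \alpha_j(\Omega_\nu)=\frac{\ell_\nu}2\quad(j\ge3).
\]
\end{Lemma}

\begin{proof}
Since $\varepsilon_\nu\le\ell_\nu$, we have for $\nu\ge2i$,
\[
 \|\phi_\nu^{(i)}\|_\infty\le C_i\ell_\nu\delta_\nu(\ell_\nu\varepsilon_\nu)^{-i}
 \le C_i\ell_\nu\varepsilon_\nu^{\,\nu-2i}\le C_i2^{-\nu}.
\]
So the series converges uniformly with all its derivatives. The functions $\phi_\nu$ are supported in the disjoint intervals $(\ell_\nu,2\ell_\nu)$, and hence $\phi$ is flat.

Drop the index $\nu$, and let $Y=\prod_{i=1}^{n-3}h\delta^i$. Then $|\Omega|=\ell\delta hY/2$. This is the stated value, because $Q-n+2=1+(n-2)(n-3)/2$.

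For $j\ge3$, we have $|\pi_j(\Omega)|=\delta hY$. On $\Omega$ we have $0\le y_i+r^iz\le2h\delta^i$, so $|\pi_2(\Omega)|\le2^{n-3}\ell hY/2$.

For $\pi_1$, write $t=\ell(1+\tau)$, $r=\delta\rho$ and $z=\ell\delta\zeta$. On $\Omega$ we have $\tau\in T_N$, $0\le\rho\le1$, $0\le\zeta\le\varepsilon$, and
\[
 z+tr+\phi(t)=\ell\delta\big(\rho+\zeta+\tau\rho+\psi_N(\tau)\big).
\]
Thus $\pi_1(\Omega)$ is the product of the box in $y$ with the image of $K_N$ under the linear map $(\rho,\xi)\mapsto(\delta\rho,\ell\delta(\rho+\xi))$. By Lemma~\ref{lem:kakeya}, $|\pi_1(\Omega)|\le6\ell\delta^2Y/N$. Dividing $|\Omega|$ by these quantities gives the claims about the $\alpha_j$.
\end{proof}

\section{The Radon Transform on Mixed-Norm Lebesgue Spaces}

For a nonnegative function $G$ on $\bbR^2$, let
\[
 \cR G(r,y)=\int_\bbR G(z,y+rz)\,dz .
\]
If $G$ is bounded and compactly supported, then
\begin{equation}\label{eq:slice}
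 \int_\bbR\cR G(r,y)e^{-2\pi i\eta y}\,dy=\widehat G(-r\eta,\eta).
\end{equation}

For $|r|\le1$, the operator $\cR$ differs from the usual Radon transform by a nondegenerate change of variables and a bounded factor. In these coordinates, the planar theorem of Oberlin and Stein reads as follows.

\begin{Proposition}[\cite{OS}]\label{prop:OS}
Let $1<p<2$ and $1/q=2/p-1$. Then
\[
 \Big(\int_{-1}^1\|\cR G(r,\cdot)\|_q^{p'}\,dr\Big)^{1/p'}\lesssim\|G\|_p .
\]
\end{Proposition}

At $p=2$ there is a well-known substitute, which is a form of C\'ordoba's bound for the Kakeya maximal function \cite{Cordoba}.

\begin{Lemma}\label{lem:sqrtq}
Let $G\ge0$ be bounded and compactly supported in $[-1,1]\times\bbR$. For $2<q<\infty$,
\[
 \int_{-1}^1\|\cR G(r,\cdot)\|_q^2\,dr\le5q\,\|G\|_2^2 .
\]
\end{Lemma}

\begin{proof}
Put $u_r=\cR G(r,\cdot)$. Minkowski's and Cauchy's inequalities give $\|u_r\|_2^2\le2\|G\|_2^2$. By \eqref{eq:slice} and the substitution $\xi=-r\eta$,
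\[
 \iint|\eta|\,|\widehat u_r(\eta)|^2\,d\eta\,dr=\|G\|_2^2 .
\]
Hence $\int_{-1}^1\int(1+|\eta|)|\widehat u_r|^2\,d\eta\,dr\le5\|G\|_2^2$. By the Hausdorff--Young and H\"older inequalities,
\[
 \|u_r\|_q\le\big\|(1+|\eta|)^{-1/2}\big\|_{2q/(q-2)}\,\big\|(1+|\eta|)^{1/2}\widehat u_r\big\|_2 .
\]
The first factor equals $(q-2)^{1/2-1/q}\le q^{1/2}$, and the lemma follows.
\end{proof}

Next we prove a weighted estimate at a critical exponent. For a couple of Banach spaces, write
\[
 K(s,G;B_0,B_1)=\inf\{\|G_0\|_{B_0}+s\|G_1\|_{B_1}:\ G=G_0+G_1\}.
\]
We use the following case of the Lions--Peetre formula. All its exponents are finite, so the Bochner spaces of \cite{LP} can be identified with mixed-norm spaces \cite[\S9]{BP}.

\begin{Proposition}[\cite{LP}]\label{prop:LP}
Let $1<a_0,a_1,p_0,p_1,p<\infty$ satisfy $a_0\ne a_1$, $p_0\ne p_1$ and
\[
 \frac1{a_0}+\frac1{a_1}=\frac1{p_0}+\frac1{p_1}=\frac2p .
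\]
Put $B_i=L^{a_i}(L^{p_i})$. Then $(B_0,B_1)_{1/2,p}=L^p(\bbR^2)$, that is,
\[
 \int_0^\infty\big(s^{-1/2}K(s,G;B_0,B_1)\big)^p\,\frac{ds}s\approx\|G\|_p^p .
\]
\end{Proposition}

In the proof below we fix the exponent in $y$ and vary the mixed norm of $G$. Real interpolation then gives summability in the outer variable $r$. Schemes of this kind were used by Keel and Tao \cite{KT} for Strichartz estimates, and by Chen and Sun \cite{CS} for the endpoint cases of Riesz potentials on mixed-norm spaces.

\begin{Theorem}\label{thm:weighted}
For all measurable $G\ge0$,
\[
 \big\||r|^{-2/5}\,\cR G\big\|_{L^{5/3}(\bbR^2)}\lesssim\|G\|_{L^{5/4}(\bbR^2)} .
\]
\end{Theorem}

\begin{proof}
Let $\cR_jG$ be the restriction of $\cR G$ to $2^j\le|r|<2^{j+1}$, $j\in\bbZ$. There are three steps.

(S1)\, We prove that for $0<\gamma<1/2$,
\begin{equation}\label{eq:L2}
 \big\||r|^{-\gamma}\cR G\big\|_2\lesssim\|G\|_{L^a(L^p)},\qquad
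 \frac1a=\frac12+\gamma,\quad\frac1p=1-\gamma .
\end{equation}
By monotone convergence, we may assume that $G$ is bounded and compactly supported. From \eqref{eq:slice},
\[
 \big\||r|^{-\gamma}\cR G\big\|_2^2=\iint|\xi|^{-2\gamma}|\eta|^{2\gamma-1}|\widehat G(\xi,\eta)|^2\,d\xi\,d\eta .
\]
The Hardy--Littlewood--Sobolev inequality on $\bbR$ states that
\[
 \big\||\xi|^{-\sigma}\widehat g\big\|_2\lesssim\|g\|_{q},\qquad \frac1q=\frac12+\sigma,\quad0<\sigma<\frac12 .
\]
Let $\widetilde G(z,\eta)$ be the Fourier transform of $G$ in its second variable. Apply this inequality in $z$ with $\sigma=\gamma$, then Minkowski's inequality (note that $a\le2$), and then the same inequality in the second variable with $\sigma=1/2-\gamma$. We obtain
\[
 \big\||r|^{-\gamma}\cR G\big\|_2
 \lesssim\Big\|\,\big\||\eta|^{\gamma-\frac12}\widetilde G\big\|_{L^a_z}\Big\|_{L^2_\eta}
 \le\Big\|\,\big\||\eta|^{\gamma-\frac12}\widetilde G\big\|_{L^2_\eta}\Big\|_{L^a_z}
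 \lesssim\|G\|_{L^a(L^p)} .
\]

(S2)\, We derive two estimates for $\cR_j$ with values in $L^{5/3}$.

By Fubini's theorem and \eqref{eq:L2},
\[
 \|\cR_jG\|_1\le2^{j+1}\|G\|_1,\qquad\|\cR_jG\|_2\lesssim2^{j\gamma}\|G\|_{L^a(L^p)} .
\]
Interpolate these bounds with weights $1/5$ and $4/5$, using the Riesz--Thorin theorem for mixed norms \cite[\S7]{BP}. The result is
\[
 \|\cR_jG\|_{5/3}\lesssim2^{j(1+4\gamma)/5}\|G\|_{L^A(L^P)},\qquad
 \frac1A=\frac{3+4\gamma}5,\quad\frac1P=1-\frac{4\gamma}5 .
\]
Take $\gamma=1/8$ and $\gamma=3/8$. With $B_0=L^{10/7}(L^{10/9})$ and $B_1=L^{10/9}(L^{10/7})$, we get
\begin{equation}\label{eq:two}
 \|\cR_jG\|_{5/3}\lesssim2^{3j/10}\|G\|_{B_0},\qquad
 \|\cR_jG\|_{5/3}\lesssim2^{j/2}\|G\|_{B_1}.
\end{equation}

(S3)\, We sum over $j$.

Apply \eqref{eq:two} to the two parts of an arbitrary decomposition $G=G_0+G_1$. With $s_j=2^{j/5}$, this gives
\[
 2^{-2j/5}\|\cR_jG\|_{5/3}\lesssim s_j^{-1/2}K(s_j,G;B_0,B_1).
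\]
The $K$-functional is increasing in $s$, and $\ell^{5/4}\subset\ell^{5/3}$. By Proposition~\ref{prop:LP} with $p=5/4$,
\[
 \big\||r|^{-2/5}\cR G\big\|_{5/3}
 \lesssim\Big(\sum_{j\in\bbZ}\big(s_j^{-1/2}K(s_j,G;B_0,B_1)\big)^{5/4}\Big)^{4/5}
 \lesssim\|G\|_{5/4}.\qedhere
\]
\end{proof}

We also need the $L^{3/2}\to L^2$ estimate for the X-ray transform restricted to light rays in $\bbR^3$.

\begin{Proposition}\label{prop:light}
For all measurable $f\ge0$ on $\bbR^3$,
\[
 \Big\|\int_\bbR f(t,\,u_1-tr,\,u_2-tr^2)\,dt\Big\|_{L^2(dr\,du_1\,du_2)}\lesssim\|f\|_{3/2}.
\]
\end{Proposition}

This is a special case of \cite[Theorem 1.1]{CDSS}. In the notation used there, the Jacobian of the iterated flow is $\pm t_2^2t_3$, so the weight for $\beta=(0,2,1,0)$ is a positive constant.

\section{Proof of The Main Results}

In dimension three, the following lemma removes $\phi$ from the problem by means of a mixed norm.

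\begin{Lemma}\label{lem:reduce}
Let $n=k=3$, $U=[-1,1]^3$, $1\le s<\infty$ and $1<q<\infty$. For every $\phi$ and all $f_j\ge0$,
\[
 \Lambda_U(f_1,f_2,f_3)\le\|f_3\|_{s'}\int_{-1}^1\|\cR(f_1^s)(t,\cdot)\|_q^{1/s}\,\|f_2(t,\cdot)\|_{sq'}\,dt .
\]
\end{Lemma}

\begin{proof}
For fixed $t$, H\"older's inequality in $(r,z)$ gives
\begin{align*}
 &\iint f_1(r,z+tr+\phi(t))f_2(t,z)f_3(r,z)\,dr\,dz\\
 &\qquad\le\|f_3\|_{s'}\Big(\int\cR(f_1^s)(t,z+\phi(t))\,f_2(t,z)^s\,dz\Big)^{1/s}.
\end{align*}
Now use H\"older's inequality in $z$ and integrate in $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\phi$ be given by \eqref{eq:phi}; it does not depend on $n$ or $k$. Take $b\in\cF$ and put $\beta=b_3+\ldots+b_k\ge1$. By Lemma~\ref{lem:test},
\begin{align*}
 \prod_{j=1}^k\alpha_j(\Omega_\nu)^{b_j}
 &\ge\Big(\frac{N_\nu h_\nu}{12\,\delta_\nu}\Big)^{n-2}(2^{3-n}\delta_\nu)^{Q}\Big(\frac{\ell_\nu}2\Big)^\beta\\
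 &=c_n\,N_\nu^{\,n-2}\,2^{-(\nu+1)(\beta-1)}\,|\Omega_\nu|,
\end{align*}
where $c_n=12^{2-n}\,2^{(3-n)Q}$. Since $N_\nu\ge2^{\nu^2}$, the coefficient of $|\Omega_\nu|$ tends to infinity. Every neighborhood of the origin contains $\Omega_\nu$ for large $\nu$. Hence \eqref{eq:alpha} fails in every such neighborhood. \qed

\medskip
\textbf{Remark}.\,
The argument works equally well for any smaller positive values of $\delta_\nu$. This allows us to take $\phi$ in any Gevrey class of order $\sigma>1$. Indeed, choose $\chi$ in Lemma~\ref{lem:kakeya} of Gevrey order $\sigma'\in(1,\sigma)$. Then $\sup_i(i!)^{-\sigma}\|\phi_\nu^{(i)}\|_\infty$ is a finite multiple of $\delta_\nu$, and it is at most $2^{-\nu}$ once $\delta_\nu$ is small enough.

\medskip
For the maps \eqref{eq:maps} we have $X_1(0)=X_3(0)$. This coincidence is not essential.

\begin{Example}\label{ex:indep}\upshape
Let $\phi$ be given by \eqref{eq:phi}. On $\bbR^5$, with coordinates $(t,r,z,u,v)$, define
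\[
 \begin{array}{ll}
 \pi_1=(r,\ z+tr+\phi(t),\ u,\ v),\qquad&\pi_2=(t,z,u,v),\\[2pt]
 \pi_3=(t,r,z,v),&\pi_4=(t-uv,\ r,\ z,\ u).
 \end{array}
\]
The vector fields
\[
 X_1=\partial_t-(r+\phi'(t))\partial_z,\quad X_2=\partial_r,\quad X_3=\partial_u,\quad X_4=\partial_v+u\partial_t
\]
are linearly independent at the origin. Since $[X_1,X_2]=\partial_z$ and $[X_3,X_4]=\partial_t$, the point $b=(1,2,2,2)$ belongs to the Newton polytope.

Let $\Omega=\Omega_\nu\times[0,\ell_\nu^{1/2}]^2$, where $\Omega_\nu$ is the test set for $n=3$, and drop the index $\nu$. Then $|\Omega|=\ell^2\delta h/2$. As in Lemma~\ref{lem:test}, we have $\alpha_1\ge Nh/(12\delta)$, $\alpha_2=\delta$ and $\alpha_3=\ell^{1/2}$. Since $0\le t-uv\le2\ell$ on $\Omega$, we also have $\alpha_4\ge\ell^{1/2}/4$. Therefore
\[
 \alpha_1\alpha_2^2\alpha_3^2\alpha_4^2\ge\frac N{96}\,|\Omega|,
\]
and the transform is not of restricted weak type $b$.
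\end{Example}

\subsection{Proof of Theorem~\ref{thm:poly}}

Here $Q=4$, and $\cP$ has the vertices $(3,4,0)$ and $(2,4,1)$. By Lemma~\ref{lem:convex}, it is enough to treat these two points. We estimate the global form
\[
 \Lambda=\int_{\bbR^4}f_1(r,z+tr,y)\,f_2(t,z,y+rz)\,f_3(r,z,y)\,dt\,dr\,dz\,dy,\qquad f_j\ge0 .
\]

(A1)\, $b=(3,4,0)$, that is, $(p_1,p_2,p_3)=(2,3/2,\infty)$.

Substitute $u_1=z+tr$ and $u_2=y+ru_1$. Then
\[
 \Lambda\le\|f_3\|_\infty\int f_1(r,u_1,u_2-ru_1)\Big(\int f_2(t,u_1-tr,u_2-tr^2)\,dt\Big)dr\,du_1\,du_2 .
\]
The estimate follows from Cauchy's inequality and Proposition~\ref{prop:light}.

(A2)\, $b=(2,4,1)$, that is, $(p_1,p_2,p_3)=(3,3/2,6)$.

Put $F_1(r,y)=\|f_1(r,\cdot,y)\|_3$ and $F_2(z,u)=\|f_2(\cdot,z,u)\|_{3/2}$. H\"older's inequality in $t$ gives
\[
 \Lambda\le\int|r|^{-1/3}F_1(r,y)\,F_2(z,y+rz)\,f_3(r,z,y)\,dr\,dz\,dy .
\]
Use H\"older's inequality twice more, and then Theorem~\ref{thm:weighted}:
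\begin{align*}
 \Lambda^{6/5}
 &\le\|f_3\|_6^{6/5}\int F_1(r,y)^{6/5}\,|r|^{-2/5}\,\cR(F_2^{6/5})(r,y)\,dr\,dy\\
 &\le\|f_3\|_6^{6/5}\,\|F_1^{6/5}\|_{5/2}\,\big\||r|^{-2/5}\cR(F_2^{6/5})\big\|_{5/3}\\
 &\lesssim\|f_3\|_6^{6/5}\,\|F_1^{6/5}\|_{5/2}\,\|F_2^{6/5}\|_{5/4}.
\end{align*}
The last expression equals $(\|f_1\|_3\|f_2\|_{3/2}\|f_3\|_6)^{6/5}$. \qed

\subsection{Proof of Theorem~\ref{thm:three}: The Estimates}

Let $U=[-1,1]^3$. Every point of $\cP\setminus\cF$ dominates, coordinate by coordinate, a point $(1+\eta,2,1-\eta)$ with $0<\eta\le1$ or a point $(1,2+\eta,1)$ with $\eta>0$. By Lemma~\ref{lem:convex}, part (i) follows from (B1) and (B2) below. Part (ii) is proved in (B3).

(B1)\, $b=(1+\eta,2,1-\eta)$ with $0<\eta\le1$.

The exponents are $p_1=3/(1+\eta)$, $p_2=3/2$ and $p_3=3/(1-\eta)$. Take $s=p_3'=3/(2+\eta)$ and $q=(2+\eta)/\eta$, so that $sq'=3/2$. By Lemma~\ref{lem:reduce} and H\"older's inequality in $t$,
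\[
 \Lambda_U\le\|f_3\|_{p_3}\|f_2\|_{3/2}\Big(\int_{-1}^1\|\cR(f_1^s)(t,\cdot)\|_q^{2+\eta}\,dt\Big)^{1/3}.
\]
Apply Proposition~\ref{prop:OS} with $p=(2+\eta)/(1+\eta)$. The last factor is at most a constant times $\|f_1^s\|_p^{1/s}=\|f_1\|_{p_1}$.

(B2)\, $b=(1,2+\eta,1)$ with $\eta>0$.

The exponents are $(p,p',p)$ with $p=3+\eta$. Fix an integer $M>1/\eta$. For a dyadic number $\lambda$ and $|r|\le1$, let
\[
 S_\lambda(r)=\{t\in[-1,1]:\ \lambda/2<|r+\phi'(t)|\le\lambda\}.
\]
These sets are empty unless $\lambda\lesssim1$. The set where $r+\phi'(t)=0$ has measure zero in $U$.

Divide $[-1,1]$ into $O(\lambda^{-1/M})$ intervals $J$, on each of which $\phi'$ differs by at most $\lambda/8$ from a Taylor polynomial $P_J$ of degree less than $M$. Then $S_\lambda(r)\cap J$ lies in the set $\{t\in J:|r+P_J(t)|>\lambda/4\}$. This set consists of at most $M$ intervals, and $r+\phi'$ has no zero on it.

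It follows that the map $t\mapsto z+tr+\phi(t)$ has multiplicity $O(\lambda^{-1/M})$ on $S_\lambda(r)$, uniformly in $r$ and $z$. Its derivative there exceeds $\lambda/2$ in absolute value. By H\"older's inequality and a change of variables,
\[
 \int_{S_\lambda(r)}f_1(r,z+tr+\phi(t))f_2(t,z)\,dt
 \lesssim\lambda^{-(1+1/M)/p}\,\|f_1(r,\cdot)\|_p\,A_\lambda(r,z),
\]
where $A_\lambda(r,z)$ is the norm of $f_2(\cdot,z)$ in $L^{p'}(S_\lambda(r))$.

Define $\kappa$ by $1/\kappa=1-2/p=(1+\eta)/p$, so that $\kappa\ge p'$. For each $t$, the set of $r$ with $t\in S_\lambda(r)$ has measure at most $\lambda$. Minkowski's inequality therefore gives
\[
 \|A_\lambda(\cdot,z)\|_{L^\kappa([-1,1])}\le\lambda^{1/\kappa}\|f_2(\cdot,z)\|_{p'} .
\]
Use H\"older's inequality in $r$ with exponents $(p,\kappa,p)$, and then in $z$ with exponents $(p',p)$. We get
\[
 \Lambda_U\lesssim\sum_{\lambda\lesssim1}\lambda^{(\eta-1/M)/p}\,\|f_1\|_p\|f_2\|_{p'}\|f_3\|_p ,
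\]
and the series converges by the choice of $M$.

(B3)\, The logarithmic estimate.

Let $E_j=\pi_j(\Omega)$ and $F_t=\{z:(t,z)\in E_2\}$, and let $q>2$. Apply Lemma~\ref{lem:reduce} with $s=3/2$ to the characteristic functions $\mathbf 1_{E_j}$, and then H\"older's inequality in $t$:
\[
 |\Omega|\le|E_3|^{1/3}\Big(\int_{-1}^1\|\cR\mathbf 1_{E_1}(t,\cdot)\|_q^2\,dt\Big)^{1/3}
 \Big(\int_{-1}^1|F_t|^{1/q'}dt\Big)^{2/3}.
\]
The first integral is at most $5q|E_1|$ by Lemma~\ref{lem:sqrtq}. The second is at most $2^{1/q}|E_2|^{1-1/q}$ by H\"older's inequality. Choose $q=\log(100/|E_2|)$. Since $|E_2|\le4$, we have $q>3$, and $|E_2|^{-1/q}\le e$. This proves \eqref{eq:log}. \qed

\subsection{Proof of Theorem~\ref{thm:three}: The Sharpness}

Given $\omega$, choose the integers $N_\nu\ge2^{\nu^2}$ in Section 3 so large that
\[
 \omega(s)\le\nu^{-1}(\log1/s)^{1/3}\qquad\mbox{for all }0<s\le2^{-N_\nu}.
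\]
The proof of Theorem~\ref{thm:main} applies to the resulting function $\phi$. For $n=3$,
\[
 s_\nu:=|\pi_2(\Omega_\nu)|=\frac{\ell_\nu h_\nu}2=2^{-2\nu-1-(\nu+1)N_\nu}.
\]
Hence $s_\nu\le2^{-N_\nu}$ and $\log1/s_\nu\le4\nu N_\nu$, which gives
\[
 \omega(s_\nu)\le4^{1/3}\nu^{-2/3}N_\nu^{1/3}.
\]
On the other hand, Lemma~\ref{lem:test} shows that
\[
 \frac{|\Omega_\nu|}{|\pi_1(\Omega_\nu)|^{1/3}|\pi_2(\Omega_\nu)|^{2/3}|\pi_3(\Omega_\nu)|^{1/3}}
 =\Big(\frac{\alpha_1\alpha_2^2\alpha_3}{|\Omega_\nu|}\Big)^{1/3}\ge\Big(\frac{N_\nu}{12}\Big)^{1/3}.
\]
The quotient of the left-hand side by $\omega(s_\nu)$ is at least $48^{-1/3}\nu^{2/3}$, which is unbounded. Since the sets $\Omega_\nu$ shrink to the origin, part (iii) follows. \qed

\end{document}
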